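\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\cL{\mathcal L^\alpha}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On Meyer's Inequality for Non-Degenerate Symmetric $\alpha$-Stable Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The stable analogue of P.~A.~Meyer's inequality, left open by Arras and Houdr\'e, is proved. Let $\mu_\alpha$ be a non-degenerate symmetric $\alpha$-stable probability measure on $\bbr^d$, $\alpha\in(1,2)$, with fractional gradient $D^{\alpha-1}$ and Ornstein-Uhlenbeck generator $\cL$. Then $D^{\alpha-1}(E-\cL)^{-r/2}$ is bounded on $L^p(\mu_\alpha)$ exactly when $r\geq 2(\alpha-1)/\alpha$ and $p>\alpha/(\alpha-1)$. At the critical order, its norm is determined up to factors depending on $\alpha$ alone. The singular integral underlying Pisier's transference method is shown to be bounded for every $p\in(1,+\infty)$, uniformly in $d$ and in $\mu_\alpha$. In the Euclidean setting, we find the exact range of $p$ for which a dimension-free estimate holds for all spectral measures, and the exact growth in $d$ outside of it.
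\end{abstract}

\section{Introduction}
\noindent
Stein \cite{St83} showed that the $L^p$-norm of the vector of Euclidean Riesz transforms is bounded independently of the dimension. The Gaussian counterpart is due to Meyer \cite{Me84}, and Pisier \cite{P88} derived it from the boundedness of the Hilbert transform by transference. Analytic non-symmetric Ornstein-Uhlenbeck semigroups are treated in \cite{MvN09}, and symmetric semigroups with jumps in \cite{LP98,JMP18}. Recently, obstacle problems have turned $L^2$-bounds into dimension-free weak type $(1,1)$ bounds in many settings \cite{OSS26,GM26,BHV26}.

The present paper concerns the stable version of Meyer's inequality, which Arras and Houdr\'e studied in \cite{AH20}. Let $\alpha\in(1,2)$, $\alpha'=\alpha/(\alpha-1)$ and $r_{\min}=2/\alpha'$. They proved \cite[Theorem 4.1]{AH20} that $D^{\alpha-1}(E-\cL)^{-r/2}$ is bounded on $L^p(\mu_\alpha)$ for $p>\alpha'$ and $r>r_{\min}$, with a constant of order $(r-r_{\min})^{-1}$. The Riesz transform proper corresponds to $r=r_{\min}$. They left this case open, together with the question of whether Pisier's transference has a stable version. Their results were put to use in \cite{AH22,AH25}, but we know of no later progress on the critical order, even for $d=1$. We settle both questions and show that, for all $p>\alpha'$,
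\begin{align}\label{eq:intro}
\big\|D^{\alpha-1}(E-\cL)^{-r_{\min}/2}\big\|_{L^p(\mu_\alpha)\to L^p(\mu_\alpha;\bbr^d)}\asymp_\alpha \sigma_*\,p\,\Big(1-\frac{\alpha'}{p}\Big)^{-1/\alpha}.
\end{align}
Here $\sigma_*$ is the largest scale parameter of a one-dimensional marginal of $\mu_\alpha$, and the implied constants depend neither on $p$, nor on $d$, nor on $\mu_\alpha$. The operator is unbounded for $p\leq\alpha'$, in particular on $L^2(\mu_\alpha)$.

The difficulty and the way around it can be seen on the operators
\begin{align*}
J_tf(x,y)=f\big(e^{-t}x+(1-e^{-\alpha t})^{1/\alpha}y\big).
\end{align*}
For $\alpha=2$ they are induced by rotations, which preserve $\mu_2\otimes\mu_2$, so that transference applies. For $\alpha<2$ there is no such group of linear maps. However, each $J_t$ still intertwines the Ornstein-Uhlenbeck semigroup of $\mu_\alpha$ with that of $\mu_\alpha\otimes\mu_\alpha$. The Littlewood-Paley decompositions of the two spaces are therefore compatible, and the dyadic pieces of the singular integral are almost orthogonal in $L^2$. Positivity then allows one to pass to $L^p$. The argument also works for a class of non-invariant measures. This gives a local estimate, from which the linear growth in $p$ follows by a martingale argument.

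The paper is organized as follows. Section~\ref{sec:prelim} collects the notations and the basic identities. Section~\ref{sec:CC} deals with the Lebesgue measure. There, \cite{AH20} gives a bound proportional to $\sigma_*$ for $p>\alpha'$, and a bound proportional to $\int\|y\|\mu_\alpha(dy)$ for the other $p$. We show that the first type of bound holds for all stable measures precisely when $p\geq2$, and that $d^{1/p-1/2}$ is the exact loss when $p<2$. Section~\ref{sec:SC} deals with the stable measure, and three technical lemmas are proved in the Appendix.

The main results are Theorem~\ref{thm:euclid} for the Lebesgue measure, and Theorems~\ref{thm:main} and~\ref{thm:transf} for the stable one. The Bismut formula and the reduction to a singular integral on the product space come from \cite{AH20}, after \cite{P88}. The passage from $L^2$ to $L^p$ is the bootstrap of \cite{NSW78,DRF86}. Reaching a critical order through commutation and square functions is in the spirit of \cite{KW01,MvN09}. The martingale argument borrows from \cite{Ga73} and from the semigroup BMO theory of \cite{JM12}.

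\section{Notations and Preliminaries}\label{sec:prelim}
\noindent
We mostly follow the notations of \cite{AH20}. The Euclidean norm and inner product are $\|\cdot\|$ and $\langle\,;\rangle$, the identity operator is $E$, and $p'=p/(p-1)$. We fix $\alpha\in(1,2)$ and set $\beta=1/\alpha'=r_{\min}/2\in(0,1/2)$. Unless otherwise stated, $C$ and $c$ are absolute constants, while $C_p$ and $C_\alpha$ depend only on their index. We write $\asymp_\alpha$ for an equivalence up to factors depending only on $\alpha$.

Let $\nu_\alpha$ be a symmetric L\'evy measure on $\bbr^d$, not carried by a hyperplane, such that $\nu_\alpha(aB)=a^{-\alpha}\nu_\alpha(B)$ for $a>0$. Let $\mu_\alpha$ be the probability measure with $\hat\mu_\alpha=e^{-\psi}$, where
\begin{align*}
\psi(\xi)=\int_{\bbr^d}(1-\cos\langle u;\xi\rangle)\nu_\alpha(du)=:\sigma_\alpha(\xi)^\alpha,\qquad \sigma_*:=\max_{\|z\|=1}\sigma_\alpha(z).
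\end{align*}
Under $\mu_\alpha$, $\langle z;y\rangle$ has the law of $\sigma_\alpha(z)Y_\alpha$, where $\bbe e^{i\xi Y_\alpha}=e^{-|\xi|^\alpha}$. Hence
\begin{align*}
\gamma_\alpha(q):=\sup_{\|z\|=1}\|\langle z;\cdot\rangle\|_{L^q(\mu_\alpha)}=\sigma_*(\bbe|Y_\alpha|^q)^{1/q}.
\end{align*}
Since $\bbp(|Y_\alpha|>t)\asymp_\alpha t^{-\alpha}$ for $t\geq1$, $\gamma_\alpha(p')$ is infinite for $p\leq\alpha'$. For $p>\alpha'$ and $g$ real-valued,
\begin{align}\label{eq:holder}
\gamma_\alpha(p')\asymp_\alpha\sigma_*\Big(1-\frac{\alpha'}p\Big)^{-1/\alpha},\qquad \Big\|\int y\,g(y)\mu_\alpha(dy)\Big\|\leq\gamma_\alpha(p')\|g\|_{L^p(\mu_\alpha)}.
\end{align}
The rotationally invariant measure, with $\psi(\xi)=\|\xi\|^\alpha/2$, has $\sigma_*=2^{-1/\alpha}$. The product measure $\mu_{\alpha,d}$, with $\psi(\xi)=\sum_j|\xi_j|^\alpha/2$, has $\sigma_*=2^{-1/\alpha}d^{1/\alpha-1/2}$.

Let $\mathcal A_\alpha$ be the Fourier multiplier with symbol $-\psi$. With $b_t=(1-e^{-\alpha t})^{1/\alpha}$, set
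\begin{align*}
&J_tf(x,y)=f(e^{-t}x+b_ty),\qquad P_tf(x)=\int J_tf(x,y)\mu_\alpha(dy),\\
&Df(x)=D^{\alpha-1}f(x)=\int(f(x+u)-f(x))\,u\,\nu_\alpha(du).
\end{align*}
The Markov semigroup $(P_t)_{t\geq0}$ preserves $\mu_\alpha$, and its generator is denoted by $\cL$. For $\lambda,s>0$,
\begin{align*}
(\lambda-\cL)^{-s}=\frac1{\Gamma(s)}\int_0^{+\infty}t^{s-1}e^{-\lambda t}P_t\,dt,\qquad Q_\lambda=\lambda(\lambda-\cL)^{-1},\qquad R_\lambda=D(\lambda-\cL)^{-\beta}.
\end{align*}
Thus $Q_\lambda$ is a Markov kernel and $R_1$ is the stable Riesz transform.

Let $e_\xi(x)=e^{i\langle\xi;x\rangle}$, and let $\mathcal W$ be the space of the functions $\int e_\xi\,\varsigma(d\xi)$, with $\varsigma$ a complex measure having moments of all orders. It contains $\mathcal S(\bbr^d)$ and is stable under $P_t$, $(\lambda-\cL)^{-s}$ and the components of $D$. In the stable setting, norms of operators are computed on real-valued $f\in\mathcal W$. By a smooth truncation, $\mathcal S(\bbr^d)$ gives the same norms.

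\begin{prop}\label{prop:id}
For all $f\in\mathcal W$, all $s>0$ and all $0<t<t'$,
\begin{align}
&DP_tf=e^{-(\alpha-1)t}P_tDf,\qquad P_tDf(x)=b_t^{1-\alpha}\int y\,J_tf(x,y)\mu_\alpha(dy),\label{eq:bismut}\\
&J_tP_sf=(P_s\otimes P_s)J_tf,\label{eq:inter}\\
&(P_{t'-t}\otimes E)J_tf=(E\otimes P_{\log(b_{t'}/b_t)})J_{t'}f.\label{eq:two}
\end{align}
\end{prop}

\begin{proof}
The identities \eqref{eq:bismut} amount to the Bismut formula of \cite[Proposition 2.1]{AH20}. They are checked on $e_\xi$, using $De_\xi=i\nabla\psi(\xi)e_\xi$ and $P_te_\xi=e^{-b_t^\alpha\psi(\xi)}e_{e^{-t}\xi}$. Next, let $Y\sim\mu_\alpha$. By stability, both sides of \eqref{eq:inter} equal $\bbe f(e^{-s}(e^{-t}x+b_ty)+b_sY)$, and both sides of \eqref{eq:two} equal $\bbe f(e^{-t'}x+b_ty+(e^{-\alpha t}-e^{-\alpha t'})^{1/\alpha}Y)$.
\end{proof}

Call $(\lambda,m)$ \emph{admissible} if $\lambda\geq1$ and $m$ is a probability measure on $\bbr^d$ with $mP_t\leq e^{\lambda t}m$ for all $t\geq0$. The two examples we need are $(1,\mu_\alpha)$ and $(\lambda,Q_\lambda(x,\cdot))$, $x\in\bbr^d$. Given such a pair, let
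\begin{align*}
T_t=e^{-\lambda t}P_t,\qquad \mathbf T_t=e^{-\lambda t}P_t\otimes P_t,\qquad K_t=e^{-\lambda t}J_t.
\end{align*}
For every $p\in[1,+\infty]$, these are positive contractions, respectively on $L^p(m)$, on $L^p(m\otimes\mu_\alpha)$, and from the first space to the second. By \eqref{eq:inter}, $K_tT_s=\mathbf T_sK_t$. With $A=\lambda-\cL$ and $\phi(z)=z(1+z)^{-2}$, let
\begin{align*}
G_t=(E+tA)^{-1},\qquad \Phi_t=\phi(tA)=G_t(E-G_t).
\end{align*}
The operators $\mathbf G_t$ and $\mathbf\Phi_t$ are defined in the same way from $\mathbf T$.

\begin{lem}\label{lem:LP}
Let $(\lambda,m)$ be admissible and let $p\in(1,+\infty)$. Then, for all $f\in L^p(m)$, all $s>0$ and $k=1,2$,
\begin{align*}
\Big\|\sup_{t>0}|G_tf|\Big\|_p+\Big\|\Big(\sum_{j\in\mathbb Z}|\Phi^k_{s2^j}f|^2\Big)^{1/2}\Big\|_p\leq C_p\|f\|_p,\qquad f=30\int_0^{+\infty}\Phi_t^3f\,\frac{dt}t,
\end{align*}
where the integral is an improper one in $L^p(m)$. The same holds for $\mathbf T$, $T^*$ and $\mathbf T^*$.
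\end{lem}

\begin{proof}
The operator $G_t$ is an average of the means $s^{-1}\int_0^sT_u\,du$. The first bound thus follows from the Hopf-Dunford-Schwartz maximal ergodic theorem \cite[VIII.7]{DS58}.

For the second one, recall the transference theorem (\cite{CRW78}; see also \cite[Section 10.7]{HNVW17}). If $(T_t)$ is a $C_0$-semigroup of positive contractions on $L^p$ and $\varrho\in L^1(0,+\infty)$, then the norm of $\int\varrho(t)T_t\,dt$ is at most that of the convolution with $\varrho$ on $L^p(\bbr)$. The symbols $v\mapsto\sum_j\pm\phi(is2^jv)^k$ (finite sums) satisfy Mikhlin's condition uniformly, and Khintchine's inequality gives the bound.

Finally, $t\partial_tG_t=-\Phi_t$ and $30\int_0^1u^2(1-u)^2du=1$. Moreover, $G_t\to E$ strongly as $t\to0$, and $\|G_t\|_{p\to p}\leq(1+t)^{-1/p'}$ by interpolation. This gives the last formula. The other three semigroups are treated in the same way.
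\end{proof}

\section{The Classical Case}\label{sec:CC}
\noindent
In this section the reference measure is the Lebesgue measure, and $\mathcal R=D(-\mathcal A_\alpha)^{-\beta}$. Its symbol is $i\psi^{-\beta}\nabla\psi=i\alpha\nabla\sigma_\alpha$. We write $\|\mathcal R\|_p$ for its norm from real-valued $L^p(\bbr^d,dx)$ to $L^p(\bbr^d,dx;\bbr^d)$.

\begin{thm}\label{thm:euclid}
Let $\alpha\in(1,2)$ and let $\nu_\alpha$ be as in Section~\ref{sec:prelim}. Then, for all $p\in[2,+\infty)$,
\begin{align}\label{eq:e1}
\alpha\sigma_*\cot\Big(\frac\pi{2p}\Big)\leq\|\mathcal R\|_p\leq\sqrt{\frac\pi2}\,\alpha\sigma_*\cot\Big(\frac\pi{2p}\Big),
\end{align}
and, for all $p\in(1,2)$,
\begin{align}\label{eq:e2}
\|\mathcal R\|_p\leq\sqrt{2\pi}\,\alpha\sigma_*\,d^{\frac1p-\frac12}\tan\Big(\frac\pi{2p}\Big).
\end{align}
For $\mu_{\alpha,d}$ and $p\in(1,2)$, $\|\mathcal R\|_p\geq c_{\alpha,p}\,\sigma_*d^{1/p-1/2}$, with $c_{\alpha,p}>0$ independent of $d$. The upper bounds, multiplied by $2$, hold for $D(E-\mathcal A_\alpha)^{-r/2}$, for all $r\geq r_{\min}$.
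\end{thm}

\begin{proof}
\textit{Step 1}: Let $a=\bbe|Y_\alpha|$, so that $a\sigma_\alpha(\xi)=\int|\langle\xi;y\rangle|\mu_\alpha(dy)$. Let $H_y$ be the directional Hilbert transform, with symbol $i\operatorname{sign}\langle\xi;y\rangle$. Its norm is $\cot(\pi/2p^*)$, where $p^*=\max(p,p')$ \cite{Pi72}. Let $w>0$ be any probability density with respect to $\mu_\alpha$, and let $v(y)=y/(aw(y))$. Differentiating in $\xi$ gives
\begin{align*}
\mathcal Rf=\alpha\int v(y)\,H_yf\;w(y)\mu_\alpha(dy).
\end{align*}
By H\"older's inequality in $y$ and Fubini's theorem,
\begin{align}\label{eq:rot}
\|\mathcal R\|_p\leq\alpha\cot\Big(\frac{\pi}{2p^*}\Big)\sup_{\|z\|=1}\|\langle z;v\rangle\|_{L^{p'}(w\mu_\alpha)}.
\end{align}
\textit{Step 2}: We choose $w$ as in the little Grothendieck theorem (see \cite{P12}), whose proof is short here. For a non-negative definite matrix $S$, let $\Psi(S)=\int\langle Sy;y\rangle^{1/2}\mu_\alpha(dy)$. If $Z$ is a standard Gaussian vector, then
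\begin{align*}
\Psi(S)=\sqrt{\pi/2}\;a\,\bbe\,\sigma_\alpha(S^{1/2}Z)\leq\sqrt{\pi/2}\;a\sigma_*(\operatorname{tr}S)^{1/2}.
\end{align*}
Let $S$ maximize $\Psi$ under the constraint $\operatorname{tr}S=1$, and let $\|z\|=1$. Differentiating $\Psi((1-\varepsilon)S+\varepsilon z\otimes z)$ at $\varepsilon=0^+$, which is justified by concavity and monotone convergence, gives
\begin{align*}
\int\langle z;y\rangle^2\langle Sy;y\rangle^{-1/2}\mu_\alpha(dy)\leq\Psi(S).
\end{align*}
For $w=w_0:=\langle Sy;y\rangle^{1/2}/\Psi(S)$, this yields $\|\langle z;v\rangle\|_{L^2(w\mu_\alpha)}\leq\sqrt{\pi/2}\,\sigma_*$. The upper bound in \eqref{eq:e1} follows, since $p'\leq2$.

For $p<2$, take $w=\frac12(w_0+\|y\|/\Psi(E))$. Then $\|\langle z;v\rangle\|_{L^2(w\mu_\alpha)}\leq\sqrt\pi\,\sigma_*$ and $\|v\|\leq2\Psi(E)/a\leq\sqrt{2\pi d}\,\sigma_*$. These two bounds and \eqref{eq:rot} give \eqref{eq:e2}.

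The last assertion holds because $(-\mathcal A_\alpha)^\beta(E-\mathcal A_\alpha)^{-\beta}=(E-(E-\mathcal A_\alpha)^{-1})^\beta$ has norm at most $2$, by the binomial series, while $(E-\mathcal A_\alpha)^{-s}$ is a contraction for $s\geq0$.

\smallskip\noindent
\textit{Step 3}: Let $\|z\|=1$ with $\sigma_\alpha(z)=\sigma_*$. The symbol of $\langle z;\mathcal R\rangle$ is continuous away from the origin, and it equals $i\alpha\sigma_*\operatorname{sign}(t)$ at $tz$. Restricting a multiplier to a line does not increase its norm \cite{dL65}, whence the lower bound in \eqref{eq:e1}.

For $\mu_{\alpha,d}$, we adapt Lamberton's example for the discrete cube (see \cite{LP98}). Fix a non-negative $g\in\mathcal C_c^\infty(-1,1)$ with $\|g\|_p=1$, and let $f(x)=\prod_jg(x_j)$. The $j$-th component of $Df$ is $Dg(x_j)\prod_{i\neq j}g(x_i)$, and $Dg<0$ on $(1,+\infty)$. The $d$ sets $\{x_j>1,\ |x_i|<1\text{ for }i\neq j\}$ are disjoint, so $\|Df\|_p\geq c_{\alpha,p}d^{1/p}$. On the other hand, $\|\mathcal A_\alpha f\|_p\leq C_{\alpha,p}d$. The moment inequality for fractional powers then gives
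\begin{align*}
\|(-\mathcal A_\alpha)^\beta f\|_p\leq C_\alpha\|f\|_p^{1-\beta}\|\mathcal A_\alpha f\|_p^\beta\leq C_{\alpha,p}d^\beta.
\end{align*}
Since $1/p-\beta=(1/p-1/2)+(1/\alpha-1/2)$, the proof is complete.
\end{proof}

\noindent
The choice $w=1$ in \eqref{eq:rot} is the bound of \cite{AH20}. It is infinite for $p\leq\alpha'$, but it is the better one for large $p$, and \eqref{eq:e1} shows that it is asymptotically exact as $p\to+\infty$.

\section{The Stable Case}\label{sec:SC}
\noindent
For $r>0$ and $p\in(1,+\infty)$, let $N(p,r)\in[0,+\infty]$ be the norm of $D^{\alpha-1}(E-\cL)^{-r/2}$ from $L^p(\mu_\alpha)$ to $L^p(\mu_\alpha;\bbr^d)$.

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2)$, let $d\geq1$, and let $\mu_\alpha$ be a non-degenerate symmetric $\alpha$-stable probability measure on $\bbr^d$.
\begin{itemize}
\item[(i)] $N(p,r)$ is finite if and only if $r\geq r_{\min}$ and $p>\alpha'$. In that case,
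\begin{align*}
\alpha^{-r/2}\gamma_\alpha(p')\leq N(p,r)\leq C_p\,\gamma_\alpha(p').
\end{align*}
\item[(ii)] For all $p>\alpha'$, $N(p,r_{\min})\asymp_\alpha\sigma_*\,p\,(1-\alpha'/p)^{-1/\alpha}$.
\item[(iii)] $R_1$ maps the Lorentz space $L^{\alpha',1}(\mu_\alpha)$ into $L^{\alpha'}(\mu_\alpha;\bbr^d)$, with norm at most $C_\alpha\sigma_*$. For $s>1$, it does not map $L^{\alpha',s}(\mu_\alpha)$ into $L^1(\mu_\alpha;\bbr^d)$.
\end{itemize}
\end{thm}

\noindent
The upper bounds rest on two propositions. The first one replaces Pisier's transference.

\begin{prop}\label{prop:weighted}
Let $(\lambda,m)$ be admissible, and let $h$ be a Borel function with $|h|\leq1$ and with compact support in $(0,+\infty)$. Then, for all $p\in(1,+\infty)$,
\begin{align*}
\mathcal T_h=\int_0^{+\infty}h(t)(K_t-K_0)G_t\,\frac{dt}t
\end{align*}
maps $L^p(m)$ to $L^p(m\otimes\mu_\alpha)$ with norm at most $C_p$, and $C_p$ is locally bounded in $p$. Moreover, for all $p>\alpha'$ and all real-valued $f\in\mathcal W$,
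\begin{align}\label{eq:weighted}
\|R_\lambda f\|_{L^p(m)}\leq C_p\gamma_\alpha(p')\|f\|_{L^p(m)}.
\end{align}
\end{prop}

\begin{proof}
\textit{Step 1}: The operator $K_0$ is an isometry and $K_0^*K_t=T_t$. Hence, for $g$ in the $L^2(m)$-domain of $A$,
\begin{align}\label{eq:accr}
\|K_tg-K_0g\|_2^2\leq2\operatorname{Re}\langle g-T_tg;g\rangle_{L^2(m)}\leq2t\|Ag\|_2\|g\|_2.
\end{align}
Note also that
\begin{align}\label{eq:alg}
tA\Phi_{st}=s^{-1}(E-G_{st})^2,\qquad G_t\Phi_{st}=s(E-G_t)G_{st}^2.
\end{align}
Using \eqref{eq:accr} with the first identity when $s\geq1$, and the second identity when $s\leq1$, we get
\begin{align*}
\|(K_t-K_0)G_t\Phi_{st}\|_{2\to2}\leq4\min(s,s^{-1/2}).
\end{align*}
So, for each $\tau\in[1,2]$, Lemma~\ref{lem:boot} of the Appendix applies to $t_j=\tau2^j$ and $U_j=K_{t_j}G_{t_j}$. It bounds $\sum_jh(t_j)(K_{t_j}-K_0)G_{t_j}$, and integrating against $d\tau/\tau$ bounds $\mathcal T_h$. The local boundedness of $C_p$ follows by interpolation.

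\smallskip\noindent
\textit{Step 2}: By Fubini's theorem, $(\lambda-\cL)^{-\beta}=c_\beta\int_0^{+\infty}t^{\beta-1}T_tG_t\,dt$, where
\begin{align*}
c_\beta^{-1}=\int_0^{+\infty}\frac{t^{\beta-1}e^{-t}}{1+t}\,dt\geq\frac1{2e}.
\end{align*}
Since $\mu_\alpha$ is centered, \eqref{eq:bismut} gives $DT_tg(x)=(e^{\alpha t}-1)^{-\beta}\int y\,(K_t-K_0)g(x,y)\mu_\alpha(dy)$. Therefore, for $f\in\mathcal W$ and all $x$,
\begin{align}\label{eq:rep}
R_\lambda f(x)=\lim_{\varepsilon\to0}\int y\,\mathcal T_{h_\varepsilon}f(x,y)\mu_\alpha(dy),\qquad h_\varepsilon(t)=\frac{c_\beta t^\beta}{(e^{\alpha t}-1)^\beta}\mathbf 1_{[\varepsilon,1/\varepsilon]}(t)\leq2e.
\end{align}
Now \eqref{eq:weighted} follows from Step 1, \eqref{eq:holder} and Fatou's lemma.
\end{proof}

\noindent
The second proposition gives the growth in $p$. Let $n_0=\lfloor\alpha'\rfloor+1\geq3$.

\begin{prop}\label{prop:linear}
For all $p\geq n_0+2$, $N(p,r_{\min})\leq C_\alpha\sigma_*p$.
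\end{prop}

\begin{proof}
By scaling, assume that $\sigma_*=1$. By interpolation, it is enough to treat even integers $p>n_0$. In this proof, $C$ depends only on $\alpha$, $f\in\mathcal W$ is real-valued, and $\|\cdot\|_n$ refers to $\mu_\alpha$ or to the underlying probability. For $\kappa\leq\kappa'$, the definition and the resolvent identity give
\begin{align}\label{eq:Q}
Q_{\kappa'}\leq\frac{\kappa'}\kappa Q_\kappa,\qquad Q_\kappa=Q_{\kappa'}\Big(\frac\kappa{\kappa'}E+\Big(1-\frac\kappa{\kappa'}\Big)Q_\kappa\Big),
\end{align}
as positive kernels. In particular, $Q_\kappa Q_{\kappa'}\leq2Q_\kappa$ if $\kappa'\geq2\kappa$.

\smallskip\noindent
\textit{Step 1: Decomposition.} Let $n\geq n_0$. By \eqref{eq:bismut} and \eqref{eq:holder}, $\|P_sDg\|\leq C(1+s^{-\beta})(P_s|g|^n)^{1/n}$. Since $\beta n'\leq3/4$, H\"older's inequality in $s$ yields
\begin{align}\label{eq:QD}
\|Q_\kappa Dg\|\leq C\kappa^\beta(Q_\kappa|g|^n)^{1/n},\qquad\kappa\geq1.
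\end{align}
Write $G_t^\lambda$ and $\Phi_t^\lambda$ to show the dependence on $\lambda$, and omit the superscript when $\lambda=1$. We have $0\leq G_t^\lambda\leq Q_{1/t}$. With $\kappa=\lambda+\alpha-1+1/t$, \eqref{eq:bismut} gives $DG_t^\lambda=(t\kappa)^{-1}Q_\kappa D$, so that
\begin{align}\label{eq:DG}
\|t^\beta DG_t^\lambda g\|\leq C(1+t\lambda)^{\beta-1}(Q_\kappa|g|^n)^{1/n}.
\end{align}
Let $c_0^{-1}=\int_0^{+\infty}v^\beta(1+v)^{-4}dv$. Comparing Laplace transforms,
\begin{align*}
R_\lambda f=\int_0^{+\infty}F_t^\lambda\,\frac{dt}t,\qquad F_t^\lambda=c_0t^\beta D(G_t^\lambda)^2\Phi_t^\lambda f.
\end{align*}
Set $g_t=\Phi_tf$, $F_t=F_t^1$ and $F=\int_0^1F_t\,dt/t$, which is a bounded continuous function. By \eqref{eq:DG}, $\|R_1f-F\|_q\leq C\|f\|_q$ for all $q\geq n_0$. So it is enough to bound $\|F\|_p$. From \eqref{eq:DG} and $G_t-G_t^\lambda=t(\lambda-1)G_t^\lambda G_t$, we also get
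\begin{align}\label{eq:comp}
\|F_t^\lambda\|_\infty\leq C(1+t\lambda)^{\beta-1}\|f\|_\infty,\qquad\|F_t-F_t^\lambda\|_\infty+\|g_t-\Phi_t^\lambda f\|_\infty\leq Ct\lambda\|f\|_\infty.
\end{align}

Now let $t\leq1$ and $\lambda\geq1$. First, by \eqref{eq:QD},
\begin{align}\label{eq:high}
\|Q_\lambda F_t\|^n\leq C^n(t\lambda)^{\beta n}Q_\lambda Q_{1/t}^2|g_t|^n.
\end{align}
Second, $F_t=(t\kappa)^{-1}Q_\kappa\Theta_t$, with $\kappa=\alpha+1/t\in[1/t,3/t]$ and $\Theta_t=c_0t^\beta DG_tg_t$. By \eqref{eq:DG} and \eqref{eq:Q}, $\|\Theta_t\|^n\leq C^nQ_{1/t}|g_t|^n$. If $t\lambda\geq6$, Lemma~\ref{lem:osc} of the Appendix gives, for all $q\geq2$,
\begin{align}\label{eq:low}
\int\|F_t(x')-F_t(x)\|^qQ_\lambda(x,dx')\leq C^q(t\lambda)^{-1/2}Q_{1/t}\|\Theta_t\|^q(x).
\end{align}

\smallskip\noindent
\textit{Step 2: A martingale.} Let $(X_k)_{k\geq0}$ be the Markov chain with $X_0\sim\mu_\alpha$ whose transition kernel from time $k$ to time $k+1$ is $\frac12(E+Q_{2^k})$. Each $X_k$ has law $\mu_\alpha$. By \eqref{eq:Q}, $M_k(g)=Q_{2^k}g(X_k)$ is a martingale for every bounded $g$. Let $d_k(g)=M_{k+1}(g)-M_k(g)$, and let $\bbe_k$ be the conditional expectation given $X_0,\dots,X_k$. For $l\geq k$, $q\geq1$ and any vector $v$ depending only on $X_k$, Jensen's inequality gives
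\begin{align}\label{eq:jensen}
\bbe_k\|M_l(g)-v\|^q\leq\int\|g(x')-v\|^qQ_{2^k}(X_k,dx').
\end{align}
Put $\omega(u)=\min(u,1/u)^{1/2}$ and $\chi_t=(E+Q_{1/t})^2|g_t|^n$. We claim that, for $t\leq1$, $n\geq n_0$ and $l\geq k$,
\begin{align}\label{eq:key}
\bbe_k\|d_l(F_t)\|^n\leq C^n\omega(2^lt)\,M_k(\chi_t).
\end{align}
By the martingale property, it is enough to take $k=l$. If $2^lt<6$, apply \eqref{eq:high} with $\lambda=2^l$ and $\lambda=2^{l+1}$, and use $\beta n>1$. If $2^lt\geq6$, apply \eqref{eq:jensen} with $v=F_t(X_l)$, then \eqref{eq:low}, and finally $Q_{1/t}\leq Q_{2^l}(E+Q_{1/t})$, which follows from \eqref{eq:Q}.

\smallskip\noindent
\textit{Step 3: Carleson estimates.} For integers $n\geq2$, consider the sublinear operators
\begin{align*}
\mathcal C_n(f)=\sup_{k\geq0}\Big(\bbe_k\sum_{l\geq k}\|d_l(F)\|^n\Big)^{1/n}.
\end{align*}
We prove that, for $n\geq n_0$,
\begin{align}
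&\sum_{l\geq0}\bbe\|d_l(F)\|^n\leq(Cn)^n\|f\|_n^n,\qquad\|\mathcal C_n(f)\|_\infty\leq Cn\|f\|_\infty,\label{eq:Cn}\\
&\|\mathcal C_2(f)\|_{n_0}\leq C\|f\|_{n_0},\qquad\|\mathcal C_2(f)\|_\infty\leq C\|f\|_\infty.\label{eq:C2}
\end{align}
Observe that $\int_0^{+\infty}\omega(2^lt)^{1/n}dt/t=4n$ and $\sum_l\omega(2^lt)^{1/n}\leq Cn$. So \eqref{eq:key}, Minkowski's inequality and Schur's test give, for $0<\delta\leq1$,
\begin{align}\label{eq:schur}
\sum_{l\geq k}\bbe_k\Big\|d_l\Big(\int_0^\delta F_t\frac{dt}t\Big)\Big\|^n\leq(Cn)^n\int_0^\delta M_k(\chi_t)\frac{dt}t.
\end{align}
Moreover, $\int_0^{+\infty}\|g_t\|_n^n\,dt/t\leq C^n\|f\|_n^n$, by interpolation between Lemma~\ref{lem:LP} with exponent $2$ and $\|g_t\|_\infty\leq2\|f\|_\infty$. Taking $k=0$, $\delta=1$ and expectations in \eqref{eq:schur} proves the first half of \eqref{eq:Cn}.

Next, let $\|f\|_\infty\leq1$, fix $k$, and put $\lambda=2^k$ and $m=Q_\lambda(X_k,\cdot)$. For $t\leq\delta:=1/(2\lambda)$, \eqref{eq:Q} gives
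\begin{align*}
M_k(\chi_t)\leq9\int|g_t|^ndm\leq C^n\|g_t\|^2_{L^2(m)}.
\end{align*}
By \eqref{eq:comp} and Lemma~\ref{lem:LP} for the admissible pair $(\lambda,m)$, we have $\int_0^\delta\|g_t\|^2_{L^2(m)}dt/t\leq C$. Hence the right-hand side of \eqref{eq:schur} is at most $(Cn)^n$. For the remaining scales, \eqref{eq:key} and $\chi_t\leq C^n$ give
\begin{align*}
\Big(\bbe_k\Big\|d_l\Big(\int_\delta^1F_t\frac{dt}t\Big)\Big\|^n\Big)^{1/n}\leq C\int_\delta^1(2^lt)^{-\frac1{2n}}\frac{dt}t\leq Cn\,2^{-\frac{l-k}{2n}}.
\end{align*}
Summing the $n$-th powers over $l\geq k$ completes the proof of \eqref{eq:Cn}.

By orthogonality and \eqref{eq:jensen}, $\bbe_k\sum_{l\geq k}\|d_l(F)\|^2\leq\|F-v\|^2_{L^2(m)}$ for any $v$ depending only on $X_k$. With $v=0$, this gives $\mathcal C_2(f)^2\leq\sup_kM_k(\|F\|^2)$. Doob's inequality in $L^{n_0/2}$ and \eqref{eq:weighted} then prove the first half of \eqref{eq:C2}. For the second half, let again $\|f\|_\infty\leq1$. By \eqref{eq:comp},
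\begin{align*}
\Big\|F-R_\lambda f-\int_{1/\lambda}^1F_t\frac{dt}t\Big\|_\infty\leq C.
\end{align*}
By \eqref{eq:weighted} for the pair $(\lambda,m)$, $\|R_\lambda f\|_{L^2(m)}\leq\|R_\lambda f\|_{L^{n_0}(m)}\leq C$. Finally, $\|F_t-F_t(X_k)\|_{L^2(m)}\leq C(t\lambda)^{-1/4}$ for $1/\lambda\leq t\leq1$. This follows from \eqref{eq:low} if $t\lambda\geq6$, and from \eqref{eq:comp} otherwise. The choice $v=\int_{1/\lambda}^1F_t(X_k)\,dt/t$ proves \eqref{eq:C2}.

\smallskip\noindent
\textit{Step 4: Conclusion.} By Doob's inequality and \eqref{eq:Cn}, $\mathcal C_n$ is of weak type $(n,n)$ with constant $Cn$, for $n\geq n_0$. A bounded Borel function is a $\mu_\alpha$-a.e.\ limit of test functions with no larger supremum norm, so the estimates of Step 3 extend to such functions. For $n_0\leq n\leq p-1$, Marcinkiewicz's theorem now gives
\begin{align*}
\|\mathcal C_n(f)\|_p\leq2\Big(\frac p{p-n}\Big)^{1/p}Cn\|f\|_p\leq4Cn\|f\|_p.
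\end{align*}
The bound $\|\mathcal C_n(f)\|_p\leq Cn\|f\|_p$ also holds for $n=2$, by \eqref{eq:C2}, and for $2<n<n_0$, since then $\mathcal C_n\leq\mathcal C_2+\mathcal C_{n_0}$.

Write $M_l=M_l(F)$, $d_l=d_l(F)$ and $M_l^*=\max_{k\leq l}\|M_k\|$, with $M^*_{-1}=0$. Note that $\|M_l\|_p=\|Q_{2^l}F\|_p$ increases to $\|F\|_p$. As $p$ is even, we can expand $\|M_l+d_l\|^p$ as a polynomial in $d_l$. The linear term has mean zero, and so
\begin{align*}
\|F\|_p^p\leq\|Q_1F\|_p^p+\sum_{n=2}^p\binom pn\sum_{l\geq0}\bbe\,\|M_l\|^{p-n}\|d_l\|^n.
\end{align*}
For $n<p$, summation by parts gives
\begin{align*}
\sum_l\bbe\,(M_l^*)^{p-n}\|d_l\|^n&=\bbe\sum_k\big((M_k^*)^{p-n}-(M_{k-1}^*)^{p-n}\big)\,\bbe_k\sum_{l\geq k}\|d_l\|^n\\
&\leq\|M_\infty^*\|_p^{p-n}\|\mathcal C_n(f)\|_p^n\leq e\,\|F\|_p^{p-n}(Cn\|f\|_p)^n,
\end{align*}
where we used Doob's inequality and $(p')^{p-1}\leq e$. The term $n=p$ is covered by \eqref{eq:Cn}, and $\|Q_1F\|_p\leq C\|f\|_p$ by \eqref{eq:high} with $n=n_0$. Since $\binom pnn^n\leq(ep)^n$, we obtain
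\begin{align*}
\|F\|_p^p\leq\sum_{n=2}^p(Cp\|f\|_p)^n\|F\|_p^{p-n}.
\end{align*}
This forces $\|F\|_p\leq2Cp\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: Upper bounds.} For $r\geq r_{\min}$, $(E-\cL)^{-(r-r_{\min})/2}$ is a contraction. So the upper bound in (i) is \eqref{eq:weighted} with $(\lambda,m)=(1,\mu_\alpha)$. The upper bound in (ii) follows from it and \eqref{eq:holder} when $p\leq n_0+2$, and from Proposition~\ref{prop:linear} otherwise.

For (iii), the tail of $Y_\alpha$ gives $\int_B|\langle z;y\rangle|\mu_\alpha(dy)\leq C_\alpha\sigma_*\mu_\alpha(B)^{1/\alpha'}$ for all unit $z$ and all Borel sets $B$. Hence, by the layer-cake formula and Minkowski's inequality, for any real function $g(x,y)$,
\begin{align*}
\Big\|\int y\,g(\cdot,y)\mu_\alpha(dy)\Big\|_{L^{\alpha'}(\mu_\alpha)}\leq C_\alpha\sigma_*\int_0^{+\infty}(\mu_\alpha\otimes\mu_\alpha)(|g|>\theta)^{1/\alpha'}d\theta.
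\end{align*}
By real interpolation, $\mathcal T_h$ is bounded between the $L^{\alpha',1}$ spaces, and \eqref{eq:rep} gives the first part of (iii).

\smallskip\noindent
\textit{Step 2: The role of $p$.} Let $s=r/2$. By \eqref{eq:bismut}, $D(E-\cL)^{-s}=(\alpha-\cL)^{-s}D$. Letting $t\to+\infty$ in \eqref{eq:bismut} also gives $\int Df\,d\mu_\alpha=\int xf(x)\mu_\alpha(dx)$. Therefore
\begin{align*}
\int D(E-\cL)^{-s}f\,d\mu_\alpha=\alpha^{-s}\int xf(x)\mu_\alpha(dx).
\end{align*}
By duality, $N(p,r)\geq\alpha^{-r/2}\gamma_\alpha(p')$, which is infinite for $p\leq\alpha'$. The second part of (iii) follows in the same way, since $Y_\alpha\notin L^{\alpha,q}$ for $q<+\infty$.

\smallskip\noindent
\textit{Step 3: The role of $r$.} We have
\begin{align*}
D(E-\cL)^{-s}e_\xi(x)=\frac{i\nabla\psi(\xi)}{\Gamma(s)}\int_0^{+\infty}t^{s-1}e^{-\alpha t-b_t^\alpha\psi(\xi)}e^{ie^{-t}\langle\xi;x\rangle}dt.
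\end{align*}
The part $t\geq1$ is exponentially small in $\psi(\xi)$. In the part $t\leq1$, put $t=v/\psi(\xi)$, and note that $\|\xi\|/\psi(\xi)\to0$ as $\|\xi\|\to+\infty$. Dominated convergence gives
\begin{align*}
D(E-\cL)^{-s}e_\xi=i\nabla\psi(\xi)(\alpha\psi(\xi))^{-s}(e_\xi+\varepsilon_\xi),
\end{align*}
where $\varepsilon_\xi$ stays bounded and tends to $0$ pointwise as $\|\xi\|\to+\infty$.

Let $\|z\|=1$ with $\sigma_\alpha(z)=\sigma_*$. Let $\varphi$ be a real trigonometric polynomial with mean zero, and let $f_n(x)=\varphi(n\langle z;x\rangle)$. Since $\langle z;x\rangle$ has a density, $\|f_n\|_p\to\|\varphi\|_{L^p(\mathbb T)}$. Also, $\langle z;\nabla\psi(tz)\rangle=\alpha\sigma_*^\alpha|t|^{\alpha-1}\operatorname{sign}(t)$. For $\varphi=\cos$, the norm of $D(E-\cL)^{-s}f_n$ thus grows like $n^{\alpha(\beta-s)}$, so that $N(p,r)=+\infty$ if $r<r_{\min}$.

For $s=\beta$, we obtain $\|\langle z;R_1f_n\rangle\|_p\to\alpha^{1/\alpha}\sigma_*\|\tilde\varphi\|_{L^p(\mathbb T)}$, where $\tilde\varphi$ is the conjugate function. Subtracting the mean at most doubles the $L^p$-norm. So, by \cite{Pi72}, $N(p,r_{\min})\geq\frac12\sigma_*\cot(\pi/2p)$ for $p\geq2$. This is the lower bound in (ii) for $p\geq2\alpha'$. Step 2 and \eqref{eq:holder} give it for $p\leq2\alpha'$.
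\end{proof}

The operator $\mathcal T_h$ contains the regularizing factor $G_t$. The question raised in \cite[Section 4]{AH20} is about the exact analogue of Pisier's singular integral,
\begin{align*}
\mathcal If(x,y)=\int_0^{+\infty}k(t)\big(J_tf(x,y)-J_tf(x,-y)\big)dt,\qquad k(t)=\frac{t^{\beta-1}e^{-\alpha t}}{2\Gamma(\beta)(1-e^{-\alpha t})^\beta},
\end{align*}
denoted there by $\mathcal I_{\alpha,r_{\min}(\alpha)}$. It satisfies $R_1f(x)=\int y\,\mathcal If(x,y)\mu_\alpha(dy)$. The next result shows that the restriction $p>\alpha'$ comes only from the weight $y$ in this formula.

\begin{thm}\label{thm:transf}
Let $\alpha\in(1,2)$, let $d\geq1$, and let $\mu_\alpha$ be a non-degenerate symmetric $\alpha$-stable probability measure on $\bbr^d$. Then, for all $p\in(1,+\infty)$ and all $f\in\mathcal W$,
\begin{align*}
\|\mathcal If\|_{L^p(\mu_\alpha\otimes\mu_\alpha)}\leq C_p\|f\|_{L^p(\mu_\alpha)},
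\end{align*}
where $C_p$ depends only on $p$.
\end{thm}

\begin{proof}
Take $(\lambda,m)=(1,\mu_\alpha)$. Let $\eta\geq0$ be smooth, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\eta(2^{-j}t)=1$ for $t>0$. For $j\leq-1$, write $\eta(2^{-j}t)k(t)e^t=h_jw_j(t)$ with $\int w_j=1$. Then $0<h_j\leq C$, $0\leq w_j\leq C2^{-j}$ and $|w_j'|\leq C4^{-j}$.

Let $t_j=2^j$, $U_j=\int w_j(t)K_t\,dt$ and $V_j=U_j-K_0G_{t_j}$. Since $K_0G_{t_j}f$ does not depend on $y$,
\begin{align*}
\mathcal If(x,y)=\sum_{j\leq-1}h_j\big(V_jf(x,y)-V_jf(x,-y)\big)+\mathcal I'f(x,y),
\end{align*}
with pointwise convergence. The remainder $\mathcal I'$ has norm at most $2\int_{1/2}^{+\infty}k(t)dt\leq C$.

For $s\geq1$, write $V_j=\int w_j(t)(K_t-K_0)dt+K_0t_jAG_{t_j}$. Then \eqref{eq:accr} and \eqref{eq:alg} give $\|V_j\Phi_{st_j}\|_{2\to2}\leq Cs^{-1/2}$. For $s\leq1$, Lemma~\ref{lem:smooth} of the Appendix and \eqref{eq:alg} give $\|V_j\Phi_{st_j}\|_{2\to2}\leq Cs^{1/5}$. Lemma~\ref{lem:boot} and Fatou's lemma conclude the proof.
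\end{proof}

\begin{rem}
The constants $C_p$ above do not depend on $\alpha$, so Theorem~\ref{thm:main}\,(i) survives the limit $\alpha\to2$, in contrast with \cite[Theorem 4.1]{AH20}. The proof of Proposition~\ref{prop:weighted} also applies as it stands to the Gaussian measure, where it gives Meyer's inequality for all $p\in(1,+\infty)$. We have not tracked the dependence on $\alpha$ in \eqref{eq:intro}, nor determined the best $C_p$ in Theorem~\ref{thm:transf}. The ``carr\'e de Mehler'' semigroup of \cite{AH20} is not considered here.
\end{rem}

\section{Appendix}

\begin{lem}\label{lem:boot}
Let $(\lambda,m)$ be admissible, let $\tau>0$, and let $t_j=\tau2^j$ for $j$ in a finite set of integers. Let $U_j:L^p(m)\to L^p(m\otimes\mu_\alpha)$ be positive operators, contractive for $p=1$ and $p=+\infty$, such that $U_jT_s=\mathbf T_sU_j$ for all $s\geq0$. Assume that $V_j=U_j-K_0G_{t_j}$ satisfies
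\begin{align*}
\|V_j\Phi_{st_j}\|_{2\to2}\leq B\min(s,1/s)^{1/5},\qquad s>0.
\end{align*}
Then, for all $p\in(1,+\infty)$ and all $|h_j|\leq1$, $\|\sum_jh_jV_j\|_{p\to p}$ is bounded by a constant depending only on $p$ and $B$.
\end{lem}

\begin{proof}
\textit{Step 1}: By Lemma~\ref{lem:LP} and the intertwining relation,
\begin{align*}
\sum_jh_jV_j=30\int_0^{+\infty}S_s\,\frac{ds}s,\qquad S_s=\sum_jh_j\mathbf\Phi_{st_j}V_j\Phi_{st_j}^2.
\end{align*}
By duality and the square function estimate for $\mathbf T^*$,
\begin{align}\label{eq:Ss}
\|S_sf\|_p\leq C_p\Big\|\Big(\sum_j|V_j\Phi^2_{st_j}f|^2\Big)^{1/2}\Big\|_p.
\end{align}
For $p=2$, the hypothesis and Lemma~\ref{lem:LP} give $\|S_s\|_{2\to2}\leq CB\min(s,1/s)^{1/5}$. This proves the lemma for $p=2$.

\smallskip\noindent
\textit{Step 2}: Suppose that the lemma holds for some exponent $q\in(1,2]$. By Khintchine's inequality, $f\mapsto(\sum_j|V_jf|^2)^{1/2}$ is bounded on $L^q$. By Lemma~\ref{lem:LP}, so is $f\mapsto\sup_j|U_jf|$. Positivity gives $|U_j^*g|^2\leq U_j^*|g|^2$. Hence, for $w\geq0$,
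\begin{align*}
\int\sum_j|U_j^*g_j|^2\,w\,dm\leq\Big\|\sum_j|g_j|^2\Big\|_{q'}\Big\|\sup_jU_jw\Big\|_q.
\end{align*}
Thus $(g_j)\mapsto(U_j^*g_j)$ is bounded on $L^{2q'}(\ell^2)$. By duality, $(f_j)\mapsto(U_jf_j)$ is bounded on $L^{\tilde q}(\ell^2)$, where $\tilde q=2q/(q+1)$. The same argument applies to $K_0G_{t_j}$, so the same bound holds for $V_j$.

Now \eqref{eq:Ss} and Lemma~\ref{lem:LP} bound $\|S_s\|_{\tilde q\to\tilde q}$ uniformly in $s$. Interpolating with Step 1, $\|S_s\|_{p\to p}$ decays like a positive power of $\min(s,1/s)$, for every $p\in(\tilde q,2]$. So the lemma holds for these $p$. The iterates of $q\mapsto\tilde q$ tend to $1$, hence finitely many steps reach any $p\in(1,2]$.

\smallskip\noindent
\textit{Step 3}: The adjoints $U_j^*$ are positive contractions and intertwine $\mathbf T^*$ with $T^*$. They satisfy $\|V_j^*\mathbf\Phi_{st_j}^*\|_{2\to2}=\|V_j\Phi_{st_j}\|_{2\to2}$. The maximal operator of the $G_{t_j}^*K_0^*$ is bounded by Lemma~\ref{lem:LP}. Steps 1 and 2 therefore apply to the adjoints, which gives the range $p>2$.
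\end{proof}

\begin{lem}\label{lem:osc}
Let $\lambda\geq2\kappa>0$, let $q\geq2$, and let $\Theta:\bbr^d\to\bbr^d$ be bounded and Borel. Then, for all $x\in\bbr^d$,
\begin{align*}
\int\|Q_\kappa\Theta(x')-Q_\kappa\Theta(x)\|^qQ_\lambda(x,dx')\leq C^q\Big(\frac\kappa\lambda\Big)^{1/2}Q_\kappa\|\Theta\|^q(x).
\end{align*}
\end{lem}

\begin{proof}
By interpolation with the trivial $L^\infty$-bound, it is enough to take $q=2$. Let $Z$ be the L\'evy process with $Z_1\sim\mu_\alpha$. Then $X_t=e^{-t}(x+Z_{e^{\alpha t}-1})$ is a Markov process with semigroup $(P_t)$.

We first use a variance argument, as in \cite{DKS01}. The interval $[0,e^{\alpha(t+s)}-1]$ contains $\lfloor1+s/t\rfloor\geq(s/t)^{1/2}$ consecutive intervals of length $e^{\alpha t}-1$. The conditional expectations of $\Theta(X_{t+s})$ given each of the corresponding increments of $Z$ are independent, and each has the law of $P_s\Theta(X_t)$. By Bessel's inequality,
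\begin{align*}
\operatorname{Var}(P_s\Theta(X_t))\leq(t/s)^{1/2}P_{t+s}\|\Theta\|^2(x).
\end{align*}
Integrating against $\kappa e^{-\kappa s}ds$, with the Minkowski and Cauchy-Schwarz inequalities, gives
\begin{align*}
\operatorname{Var}(Q_\kappa\Theta(X_t))\leq\sqrt{\pi\kappa t}\;P_tQ_\kappa\|\Theta\|^2(x)\leq\sqrt{\pi\kappa t}\;e^{\kappa t}Q_\kappa\|\Theta\|^2(x).
\end{align*}
As for the mean, $P_tQ_\kappa\Theta-Q_\kappa\Theta=\int_0^{+\infty}(e^{\kappa t}\mathbf 1_{s>t}-1)P_s\Theta\;\kappa e^{-\kappa s}ds$. By the Cauchy-Schwarz inequality, its squared norm is at most $(e^{\kappa t}-1)Q_\kappa\|\Theta\|^2$. It remains to add the two bounds and to integrate against $\lambda e^{-\lambda t}dt$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $(\lambda,m)=(1,\mu_\alpha)$ and let $0<\tau\leq1/2$. Let $w$ be a $\mathcal C^1$ function supported in $I=[\tau/2,2\tau]$, with $|w|\leq\tau^{-1}$ and $|w'|\leq\tau^{-2}$. Then $U=\int w(t)J_t\,dt$ satisfies $\|U\Phi_{s\tau}\|_{2\to2}\leq Cs^{1/5}$ for all $s>0$.
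\end{lem}

\begin{proof}
\textit{Step 1}: We use second quantization, as in \cite{Pe11}. Let $c_\xi=e_\xi-1\in L^2(\nu_\alpha)$. Then $\langle c_\xi;c_\eta\rangle=\psi(\xi)+\psi(\eta)-\psi(\xi-\eta)$. Hence
\begin{align*}
We_\xi=e^{-\psi(\xi)}\bigoplus_{n\geq0}\frac{c_\xi^{\otimes n}}{\sqrt{n!}}
\end{align*}
defines a linear isometry from $L^2(\mu_\alpha)$ into $\bigoplus_nL^2(\nu_\alpha)^{\otimes n}$. The operators $O_tg(u)=e^{\alpha t/2}g(e^{-t}u)$ form a unitary group on $L^2(\nu_\alpha)$. A check on $e_\xi$ shows that $WP_t=(\bigoplus_ne^{-n\alpha t/2}O_t^{\otimes n})W$.

By the spectral theorem, we may thus regard $W$ as an isometry into some $L^2$-space, with $WP_t=e^{-t\zeta}W$ for a measurable function $\zeta$ such that $\operatorname{Re}\zeta\geq0$. Let $\zeta_1$ and $\zeta_2$ be the two copies of $\zeta$ on the product space. Fix $f\in\mathcal W$ and let $v_t=(W\otimes W)J_tf$. By \eqref{eq:two}, $v_t=e^{-t\zeta_1}b_t^{\zeta_2}\,\Xi$, with $\Xi$ independent of $t$. So, pointwise on the product space,
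\begin{align*}
\partial_tv_t=\ell(t)v_t,\qquad\ell(t)=-\zeta_1+\frac{\zeta_2}{e^{\alpha t}-1}.
\end{align*}
\textit{Step 2}: Let $\Lambda=\tau|\zeta_1|+|\zeta_2|$. We claim that
\begin{align}\label{eq:vdC}
\Big|\int w(t)v_t\,dt\Big|\leq C(1+\Lambda)^{-1/5}\Big(\frac1\tau\int_I|v_t|^2dt\Big)^{1/2}.
\end{align}
We may assume that $\Lambda\geq1$. On $I$, $|\ell'|\leq C\Lambda/\tau^2$. If $t_0$ minimizes $|\ell|$ on $I$, then
\begin{align*}
|\ell(t)|\geq c\Lambda|t-t_0|/\tau^2,\qquad t\in I.
\end{align*}
Indeed, if $|\zeta_2|$ is at most a small multiple of $\Lambda$, then $|\ell|\geq\Lambda/(2\tau)$. Otherwise, use $2|\ell(t)|\geq|\ell(t)-\ell(t_0)|\geq c|\zeta_2||t-t_0|/\tau^2$.

Let $\delta\leq1$, and split $w$ with a smooth cutoff equal to $1$ for $|t-t_0|\leq\delta\tau$ and to $0$ for $|t-t_0|\geq2\delta\tau$. Near $t_0$, the Cauchy-Schwarz inequality gives a factor $C\delta^{1/2}$. Away from $t_0$, writing $v_t=\partial_tv_t/\ell(t)$ and integrating by parts gives a factor $C\delta^{-2}\Lambda^{-1}$. The choice $\delta=\Lambda^{-2/5}$ proves \eqref{eq:vdC}.

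\smallskip\noindent
\textit{Step 3}: By \eqref{eq:inter}, $U\Phi_{s\tau}=\mathbf\Phi_{s\tau}U$. Under $W\otimes W$, the operator $\mathbf\Phi_{s\tau}$ becomes the multiplication by $\phi(s\tau(1+\zeta_1+\zeta_2))$. The modulus of this function is at most $\min(1,s(1+\Lambda))\leq(s(1+\Lambda))^{1/5}$. Multiply \eqref{eq:vdC} by this bound, square and integrate. Since $\|v_t\|_2=\|f\|_2$ for every $t$, the lemma follows.
\end{proof}

\end{document}
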